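\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cn}{C_{(n)}}
\newcommand{\Ynl}{Y_{(n)}^{(l)}}
\newcommand{\Xnl}{X_{(n)}^{(l)}}
\newcommand{\Xul}{X_{(1)}^{(l)}}

\title[Minimal models of Schreieder's varieties]{Smooth minimal models and modular Calabi--Yau fibrations of Schreieder's varieties}
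\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ynl$ be Schreieder's quotient of the $l$-th power of the curve $u^n=1-v^2$ by $(\Z/n\Z)^{l-1}$. Garbagnati proved that its Kodaira dimension is at most 1, and that for $l=2$ it is birational to a modular elliptic surface. We extend the two-dimensional picture to every dimension. For all $n\geq 3$ and $l\geq 2$, the variety $\Ynl$ has a smooth projective minimal model, fibered over $\PP^1$ in Calabi--Yau manifolds. If $l\geq 3$ this model is simply connected and rigid, and the fibration is a cyclic base change of the universal family over a fine moduli curve of marked Calabi--Yau manifolds. This answers a question of Flapan. If $l\geq 4$ the members of the universal family are pairwise non-birational. We also determine the Kodaira dimension of the analogous quotient for every curve of genus at least 2 and every abelian group of automorphisms: it is $1$, $2$ or $l$.
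\end{abstract}
\maketitle

\section{Introduction}

This paper is about the minimal models of a series of complex varieties introduced by Schreieder. Let $\Cn$ be the smooth projective curve with affine equation $u^n=1-v^2$. It has genus $g=\lfloor (n-1)/2\rfloor$ and carries the automorphism $\alpha:(u,v)\mapsto(\zeta_nu,v)$ of order $n$. For $l\geq2$ put
$$\Ynl:=\Cn^{\times l}/G,\qquad G:=\Big\{\alpha^{a_1}\times\dots\times\alpha^{a_l}\ :\ \sum a_i\equiv 0 \bmod n\Big\}.$$

For $n=3,4$ these quotients have Calabi--Yau resolutions, found by Cynk and Hulek \cite{CH}. For $n=3^c$ Schreieder \cite{S} constructed smooth models whose only non-zero Hodge numbers $h^{p,q}$ with $p\neq q$ are $h^{l,0}=h^{0,l}=g$. Flapan \cite{F} showed that for $c>1$ they have Kodaira dimension 1, and that the Iitaka fibration is an elliptic modular surface if $l=2$ and a family of K3 surfaces of Picard number 19 if $l=3$. She asked whether, in every dimension, the Iitaka fibration is a finite cover of the universal family over a moduli curve of Calabi--Yau varieties with fixed Hodge-theoretic data. She pointed to the non-canonical singularities of $\Ynl$ as the obstacle.

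Garbagnati \cite{G} removed the condition $n=3^c$ in dimensions 2 and 3. For all $n$ and $l$ she found a possibly singular birational model of $\Ynl$ with an elliptic fibration and, if $l\geq3$, a K3-fibration, and she proved that the Kodaira dimension satisfies $k(\Ynl)\leq 1$. Since $h^{l,0}=g$, this bound already forces $k(\Ynl)=1$ for $n\geq5$. What remained open in higher dimension is the geometry behind this number: the minimal model, whether the Iitaka fibers are Calabi--Yau (see the beginning of \cite[Section 5]{G}), and the modularity. We settle these three points.

By a \emph{fibration} we mean a surjective morphism with connected fibers. A \emph{Calabi--Yau manifold} is a smooth projective variety with trivial canonical bundle and with $h^{p,0}=0$ for $0<p<\dim$. A \emph{marking} is the analogue of an ample lattice polarization of a K3 surface, see Definition \ref{def: marking}. Our results on $\Ynl$ are collected in the following statement.

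\medskip
\noindent{\bf Main Theorem }{\it Let $n,l\geq2$. Then $\Ynl$ has a smooth projective resolution $\Xnl$ with a fibration $f:\Xnl\ra\PP^1_\tau$ such that
$$K_{\Xnl}\simeq f^*\cO_{\PP^1}(g-1).$$
\begin{itemize}
\item $\Xnl$ is rational if $n=2$ and Calabi--Yau if $n=3,4$. If $n\geq5$ it is a smooth minimal model of Kodaira dimension $1$, with plurigenera $P_m=m(g-1)+1$ and Iitaka fibration $f$.
\item For $1\leq d\leq l-1$, $\Xnl$ has a fibration over $(\PP^1)^{\times(l-d)}$ in Calabi--Yau manifolds of dimension $d$, which is $f$ if $d=l-1$. For $d=1$ it has a rational section, and for $d=2$ its very general fiber is a K3 surface of Picard number $19$.
\item Over $\tau^n\neq0,1,\infty$, the fibration $f$ is the base change under $t=\tau^n$ of a smooth family $\cF\ra B:=\PP^1_t\setminus\{0,1,\infty\}$ which does not depend on $n$. If $l\geq3$, then $B$ is a fine moduli space for a whole deformation class of marked Calabi--Yau manifolds, and $\cF$ is the universal family. If $l\geq4$, then $\cF$ is the Kuranishi family of each of its fibers, and distinct fibers are not birational.
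\item The cohomology of $\Xnl$ is spanned by algebraic classes and by $H^{l,0}\oplus H^{0,l}$. If $l\geq3$, then $\Xnl$ is simply connected and infinitesimally rigid.
\end{itemize}}
\medskip

One may also ask how much of the bound $k(\Ynl)\leq1$ depends on the curve. Theorem \ref{thm: other curves} computes the Kodaira dimension when $(\Cn,\langle\alpha\rangle)$ is replaced by any curve of genus at least 2 with any abelian group of automorphisms.

The proof of the Main Theorem does not use the inductive resolutions of \cite{CH,S} or the Weierstrass equations of \cite{G}. We regard $\Ynl$ as a toroidal embedding and resolve it with a single unimodular subdivision, built by the method that Dais, Haase and Ziegler \cite{DHZ} use for toric complete intersection singularities. The same subdivision describes the degenerations of $\cF$ after any base change, and this is what allows us to pass from local to global statements on moduli.

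The affine equation of the fibers of $\cF$ is that of the mirror family of the intersection of $l$ quadrics in $\PP^{2l-1}$, and its hypergeometric period is well known, see \cite[Section 5.2]{BvS}. Elliptically fibered families with such periods are constructed in \cite{DM}, and threefolds obtained by base change from modular families of K3 surfaces are studied in \cite{DHNT}. For the mirror quintic, Usui \cite{U} proved a generic Torelli theorem. The first rigid manifolds of Kodaira dimension 1 are due to Bauer and Gleissner \cite{BG}; their Iitaka fibrations are isotrivial, unlike $f$.

In Section \ref{sec: prelim} we describe the toroidal structure of $\Ynl$. In Section \ref{sec: model} we construct $\Xnl$. The fibers of $f$ are studied in Section \ref{sec: fibers} and their moduli in Section \ref{sec: moduli}. Section \ref{sec: rigidity} treats the cohomology and the deformations of $\Xnl$ and completes the proof of the Main Theorem. Section \ref{sec: other}, on arbitrary curves, is independent of the others.

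\section{Preliminaries: the varieties $\Ynl$ and their strata}\label{sec: prelim}

In this section we fix the notation and recall a consequence of the theory of weights. We allow $n=1$, and we write $C$, $Y$, $X$ for $\Cn$, $\Ynl$, $\Xnl$ when $n$ and $l$ are clear. Singular cohomology has rational coefficients.

\subsection{The toroidal structure}
The forms $u^kdv/(1-v^2)$, $1\leq k\leq g$, are a basis of $H^{1,0}(C)$. Put $Q:=\PP^1_v\setminus\{1,-1,\infty\}$ and let $C^\circ\subset C$ be its preimage. Each of $1,-1,\infty$ has one preimage in $C$, except that $\infty$ has two if $n$ is even.

The variety $Y$ is the normalization of $P:=(\PP^1)^{\times l}$ in the field $\C(v_1,\dots,v_l,U)$, where $U=u_1\cdots u_l$ and
\begin{equation}\label{eq: Y}
U^n=\varphi:=\prod_{i=1}^l(1-v_i^2).
\end{equation}
Let $\Delta:=P\setminus Q^{\times l}$ and $Y^\circ:=(C^\circ)^{\times l}/G$. For disjoint $I,J\subset\{1,\dots,l\}$, a stratum of $P$ \emph{of type $(I,J)$} is given by fixing $v_i\in\{1,-1\}$ for $i\in I$, setting $v_j=\infty$ for $j\in J$, and letting the other coordinates vary in $Q$. The strata of $Y$ are the connected components of the preimages of those of $P$. Looking at the $G$-orbits of the components of the preimage in $C^{\times l}$, one sees that each preimage in $Y$ is connected, with one exception: if $n$ is even, two points lie over $(\infty,\dots,\infty)$.

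For $x\in\R^l$ write $|x|=\sum x_i$, and define
$$\sigma:=\R_{\geq0}^l\times\R_{\geq0}^l,\qquad s(x,y):=\frac{|x|-2|y|}{n},\qquad N:=\{(x,y)\in\Z^l\times\Z^l: s(x,y)\in\Z\}.$$
Let $\sigma_{I,J}$ be the face of $\sigma$ on which $x$ is supported in $I$ and $y$ in $J$. Along a stratum of type $(I,J)$, the components of $\Delta$ have local equations
\begin{equation}\label{eq: z}
z_i=1-v_i^2\quad(i\in I),\qquad z_j=1/v_j\quad(j\in J),
\end{equation}
and $\varphi$ is a unit times $\prod_Iz_i\prod_Jz_j^{-2}$. So $Y$ is there, locally analytically, the product of a smooth space and the toric variety of $\sigma_{I,J}$ for the lattice induced by $N$. The components of $Y\setminus Y^\circ$ are normal, being quotients of smooth divisors of $C^{\times l}$. Hence $Y^\circ\subset Y$ is a toroidal embedding without self-intersection, and the cone of a stratum of type $(I,J)$ is $\sigma_{I,J}$, compatibly with faces.

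A smooth projective subdivision of $(\sigma,N)$ therefore induces one of the cone complex of $Y$. By \cite[Chapter II, \S2]{KKMS} this gives a projective resolution of $Y$, which is an isomorphism over $Y^\circ$ and has simple normal crossing boundary. Its strata correspond to the cones of the subdivided complex, and they are principal torus bundles over strata of $Y$.

\subsection{Weights}
For a smooth variety $S$, the lowest weight part $W_kH^k(S)$ is the image of $H^k$ of any smooth compactification \cite[II, 3.2.17]{D}. We say that $S$ satisfies (W) if $W_kH^k(S)=0$ for all $k>0$. This holds for affine spaces. It passes to open subsets, to smooth quotients by finite groups, and to principal torus bundles, which are open in vector bundles.

\begin{lemma}\label{lem: weights}
Let $Z$ be smooth and projective, and let $D\subset Z$ be a simple normal crossing divisor all of whose locally closed strata satisfy {\rm(W)}. Then the kernel of $H^*(Z)\ra H^*(Z\setminus D)$ is spanned by the classes of the closures of these strata. The cohomology of each component $E$ of $D$ is spanned by algebraic classes; in particular $H^q(E,\cO_E)=0$ for $q>0$.
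\end{lemma}
\begin{proof}
The kernel is the sum of the Gysin images of the $H^*(E)$, by \cite[III, 8.2.8]{D}. By induction on the dimension, and by (W) for the open stratum of $E$, the space $H^*(E)$ is spanned by classes of closures of strata.
\end{proof}

\section{The resolution $\Xnl$}\label{sec: model}

In this section we construct $\Xnl$ and prove the following theorem.

\begin{theorem}\label{thm: model}
For $n\geq1$ and $l\geq2$ there is a projective toroidal resolution $\Xnl\ra\Ynl$ on which $U$ defines a fibration $f:\Xnl\ra\PP^1_\tau$, with the following properties:
\begin{itemize}
\item $K_{\Xnl}\simeq f^*\cO_{\PP^1}(g-1)$;
\item over $\C^*$, $f$ is the base change of $\Xul\ra\PP^1_t$ under $t=\tau^n$;
\item the fibers over $\tau^n\neq0,1,\infty$ are smooth, and those over $\tau^n=1$ have one ordinary double point and no other singularity;
\item the fibers over $0$ and $\infty$ have simple normal crossing support and a component of multiplicity one, and their numbers of components are
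\begin{align*}
c_0(n)&=\sum_{k=1}^l2^k\binom lk\binom{n-1}{k-1},\\
c_\infty(n)&=\begin{cases}\binom{n/2+l-1}{l-1}+\binom{n/2-1}{l-1}&\text{if $n$ is even,}\\[3pt]
\binom{n+l-1}{l-1}+2l\binom{(n+1)/2+l-2}{l-2}&\text{if $n$ is odd.}\end{cases}
\end{align*}
\end{itemize}
\end{theorem}

\subsection{The subdivision}
Let $R\subset\Z^2$ consist of the vectors
$$(n,0),\ (2,1),\ (0,\tfrac n2)\ \text{ if $n$ is even};\qquad (n,0),\ (2,1),\ (1,\tfrac{n+1}2),\ (0,n)\ \text{ if $n$ is odd}.$$

\begin{lemma}\label{lem: fan}
There is a smooth projective subdivision $\Sigma$ of $(\sigma,N)$ whose primitive ray generators are exactly the $(x,y)\in\Z^{2l}_{\geq0}$ with $(|x|,|y|)\in R$. The function $s$ does not change sign on any cone of $\Sigma$, and the subfan $\Sigma^0$ on which $s=0$ does not depend on $n$.
\end{lemma}
\begin{proof}
Two consecutive vectors of $R$ have determinant $n$, so they form a basis of the index $n$ lattice $\{(a,b)\in\Z^2:a\equiv2b\bmod n\}$. Thus $R$ defines a smooth projective subdivision of the quadrant for this lattice. One reaches $(\sigma,N)$ from the quadrant by splitting, $2l-2$ times, a coordinate $c$ into two coordinates $z$ and $c-z$. Such a step replaces an orthant $(\sigma',N')$ by
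$$\sigma''=\{(p,z):p\in\sigma',\ 0\leq z\leq c(p)\},\qquad N''=N'\oplus\Z.$$

Suppose that a smooth projective subdivision of $\sigma'$ is given. The preimages of its cones, with their faces, form a projective subdivision of $\sigma''$. Consider the vectors $(e,z)$, where $e$ is a primitive ray generator of the given fan and $z\in\{0,1,\dots,c(e)\}$; they include generators of all the rays present so far. Perform the star subdivisions at all these vectors, in lexicographic order. Star subdivisions are projective \cite[Section 11.1]{CLS}. After the subdivision at a vector, every cone containing that vector is a pyramid with it as apex, and later star subdivisions preserve this property. So the final fan is simplicial.

Take one of its maximal cones. It lies over a cone generated by a basis $e_1,\dots,e_d$ of $N'$, and it has $d+1$ independent generators of the form $(e_i,z)$. Hence every $e_i$ occurs, and exactly one occurs twice, say in $(e_i,z)$ and $(e_i,z')$. All the lattice points between these two generate rays of the fan, so $z-z'=\pm1$. The generators are therefore a basis of $N''$.

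Iterating, we obtain $\Sigma$. Each cone maps into a cone of the planar fan, and $s=0$ is the preimage of the ray through $(2,1)$. This gives the assertion on signs. Finally, the part of the construction lying over this ray involves only the vectors lying over $(2,1)$, and neither these nor their order depend on $n$.
\end{proof}

\begin{definition}
We denote by $X=\Xnl$ the resolution of $Y$ defined by $\Sigma$, by $\pi:X\ra P$ the natural map, and by $D$ the reduced divisor $X\setminus Y^\circ$.
\end{definition}

Since $\pi$ is locally a toric map given by a finite index inclusion of lattices,
\begin{equation}\label{eq: log}
\Omega^1_X(\log D)=\pi^*\Omega^1_P(\log\Delta).
\end{equation}

\subsection{The proof of Theorem \ref{thm: model}}
A component $E$ of $D$ corresponds to a stratum of $Y$, of some type $(I,J)$, together with a ray generator $(x,y)$ in the relative interior of $\sigma_{I,J}$. One has $\ord_EU=s(x,y)$. By Lemma \ref{lem: fan} the zeros and the poles of $U$ are disjoint, so $U$ defines a morphism $f$.

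\emph{The canonical bundle.} The form
$$\omega:=\frac{dv_1}{1-v_1^2}\wedge\dots\wedge\frac{dv_l}{1-v_l^2}$$
has no zeros or poles on $Y^\circ$. Near a stratum of type $(I,J)$ it is $\prod_Jz_j$ times a generator of $\Omega^l_P(\log\Delta)$. By \eqref{eq: log}, $\ord_E(U\omega)=s(x,y)+|y|-1$. The values are as follows.
$$\begin{array}{|c|c|c|c|c|c|}
\hline
&\text{any }n&\text{any }n&n\text{ even}&n\text{ odd}&n\text{ odd}\\
(|x|,|y|)&(n,0)&(2,1)&(0,n/2)&(1,(n+1)/2)&(0,n)\\
\hline
\ord_EU&1&0&-1&-1&-2\\
\ord_E(U\omega)&0&0&g-1&g-1&2(g-1)\\
\hline
\end{array}$$
So the divisor of $U\omega$ is $(g-1)f^*(\infty)$.

\emph{The fibers over $0$ and $\infty$.} The table gives the multiplicities. The numbers $c_0(n)$ and $c_\infty(n)$ are obtained by counting the vectors $(x,y)$ such that $x$ and $y$ have disjoint supports $I$ and $J$. Each is counted $2^{|I|}$ times, except that it is counted twice if $n$ is even and $|J|=l$. In the same way, $D$ has $2l(l-1)^2$ horizontal components, namely those with $(|x|,|y|)=(2,1)$.

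\emph{The base change.} The open set $f^{-1}(\C^*)$ is defined by the fan $\Sigma^0$, which is the same for $n$ and for $1$. So it is the normalization, in $\C(Y)$, of the corresponding open subset of $\Xul$. This normalization is the fiber product, because $\tau\mapsto\tau^n$ is \'etale on $\C^*$.

\emph{The critical points.} We have
$$n\,\frac{dU}U=-\sum_{i=1}^l\frac{2v_i\,dv_i}{1-v_i^2}.$$
The form $v\,dv/(1-v^2)$ has non-zero residues at $1,-1,\infty$. Hence the right hand side vanishes, as a section of $\Omega^1_P(\log\Delta)$, only at the origin $v_1=\dots=v_l=0$. By \eqref{eq: log}, the only critical points of $f$ over $\C^*$ are the $n$ points above the origin. They lie over $\tau^n=1$, and they are non-degenerate since $\varphi=1-\sum v_i^2+\cdots$.

\emph{Connectedness.} For $t\in B$ let $F_t$ be the fiber of $\Xul\ra\PP^1_t$. It contains no component of $D$, so $F_t^\circ:=F_t\setminus D$ is dense in it. Let $\overline F_t\subset P$ be the hypersurface of multidegree $(2,\dots,2)$ defined by $\varphi=t$. It is connected, and it meets $\Delta$ in the sets $\{v_i=\pm1,\ v_j=\infty\}$. At a general point of such a set it has an equation $z_i=(\text{unit})z_j^2$, so it is smooth there. Hence $\overline F_t$ is normal and irreducible, and $F_t\ra\overline F_t$ is a resolution. Thus $f$ has connected fibers.\qed

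\section{The Calabi--Yau fibers $F_t$}\label{sec: fibers}

Let $\cF\ra B$ be the restriction of $\Xul\ra\PP^1_t$. In this section $n=1$, except in the final corollary. For a horizontal component $E$ of $D$ we put $E_t:=E\cap F_t$. We prove the following description of the fibers.

\begin{theorem}\label{thm: fibers}
Let $l\geq3$ and $t\in B$. Then:
\begin{itemize}
\item $F_t$ is a simply connected Calabi--Yau manifold of dimension $l-1$;
\item each $E_t$ is smooth and connected, and $H^q(E_t,\cO)=0$ for $q>0$;
\item $H^*(F_t)=V_t\oplus V'_t$, where $V'_t$ is spanned by the classes of the closed strata of $D\cap F_t$, and $V_t\subset H^{l-1}(F_t)$ has Hodge numbers $(1,1,\dots,1)$;
\item the Kodaira--Spencer class of $\cF$ at $t$ is not zero.
\end{itemize}
\end{theorem}

\subsection{The sign changes}
The involutions $\iota_j:v_j\mapsto-v_j$ permute the strata of $P$ of each type. So they lift to $\Xul$, and they generate a group $\mu_2^l$ which acts on each $F_t$. We write $M^-$ for the part of a representation $M$ on which every $\iota_j$ acts by $-1$. We define $V_t:=H^*(F_t)^-$, and we let $V'_t$ be the sum of the other eigenspaces.

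\begin{lemma}\label{lem: strata}
Every stratum of $D$ which dominates $\PP^1$ meets $F_t$ transversally, in a connected variety satisfying {\rm(W)}. Moreover $H^*(D\cap F_t)^-=0$.
\end{lemma}
\begin{proof}
Such a stratum is given by a stratum $S\simeq Q^{\times m}$ of $P$, of type $(I,J)$, and by a non-zero cone $\gamma\in\Sigma^0$ whose relative interior lies in that of $\sigma_{I,J}$. Since $s=0$ on $\gamma$, both $I$ and $J$ are non-empty. The stratum is $S\times T_\gamma$, where the characters of the torus $T_\gamma$ are the monomials in the functions \eqref{eq: z} which are orthogonal to $\gamma$. On it, $\varphi$ is the product of a unit on $S$ and the character $\chi=\prod_Iz_i\prod_Jz_j^{-2}$. This character is primitive, as $I\neq\emptyset$. So the intersection with $F_t$ is transversal and is isomorphic to the product of $S$ and the torus $\ker\chi$.

For $j\in J$, the involution $\iota_j$ acts on this product as a translation by an element of $\ker\chi$, hence trivially on $H_c^*$. The same $j$ works for all the strata in a $\mu_2^l$-orbit. Thus the union of the strata in each orbit has $(H_c^*)^-=0$, and the last assertion follows.
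\end{proof}

\begin{lemma}\label{lem: V}
The space $V_t$ is contained in $H^{l-1}(F_t)$ and has dimension $l$. The space $V_t'$ is spanned by the class of $F_t$ and the classes of the closed strata of $D\cap F_t$.
\end{lemma}
In Theorem \ref{thm: fibers}, $F_t$ itself is counted among the closed strata.
\begin{proof}
By Lemma \ref{lem: strata}, $V_t=H_c^*(F_t^\circ)^-$. As $F_t^\circ$ is smooth and affine, this vanishes in degrees less than $l-1$. By Poincar\'e duality on $F_t$ it also vanishes in degrees greater than $l-1$.

The loci $v_j=0$ are fixed by $\iota_j$ and do not contribute to $H_c^*(F^\circ_t)^-$. Their complement is an \'etale $\mu_2^l$-cover of
$$Z=\{z\in(\C^*)^l:\ z_1\cdots z_l=t,\ z_i\neq1\text{ for all }i\}.$$
So $(-1)^{l-1}\dim V_t$ is the Euler characteristic $e(Z)$. In the torus $z_1\cdots z_l=t$, an intersection of $k$ of the hypersurfaces $z_i=1$ is a torus of positive dimension if $k\leq l-2$, a point if $k=l-1$, and empty if $k=l$. By inclusion--exclusion, $e(Z)=(-1)^{l-1}l$.

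Any other eigenspace is fixed by some $\iota_j$. Solving $\varphi=t$ for $v_j^2$ shows that $F_t^\circ/\iota_j\simeq Q^{\times(l-1)}$, which satisfies (W). So the part of $V'_t$ of positive degree restricts to zero on $F_t^\circ$. On the other hand $V_t\ra H^*(F_t^\circ)^-$ is an isomorphism, being dual to $H^*_c(F^\circ_t)^-\ra V_t$. We conclude by Lemma \ref{lem: weights}.
\end{proof}

\subsection{The periods}
The form $\omega$ has no zeros or poles on $\cF$. Writing $\omega=(d\varphi/\varphi)\wedge\omega_t$ we obtain a nowhere vanishing $(l-1)$-form $\omega_t$ on $F_t$, whose class lies in $V_t\otimes\C$. Consider the equation
\begin{equation}\label{eq: PF}
\big(\theta^l-t(\theta+\tfrac12)^l\big)y=0,\qquad\theta=t\,\frac d{dt}.
\end{equation}
It has no singular point in $B$. Its monodromy is irreducible by \cite[Proposition 3.3]{BH}, since no exponent at $0$ is congruent modulo $\Z$ to the opposite of an exponent at $\infty$.

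\begin{lemma}\label{lem: periods}
The periods of $\omega_t$ over a local flat basis of $V_t^\vee$ are a basis of the solutions of \eqref{eq: PF}.
\end{lemma}
\begin{proof}
Put $z_i=1-v_i^2$ for all $i$, and take the branch $v_i=\sqrt{1-z_i}$ on $|z_i|<1$. There $\omega=(-\frac12)^l\prod(1-z_i)^{-1/2}\bigwedge dz_i/z_i$. For $0<|t|<1$, integrate $\omega_t$ over the cycle $|z_i|=|t|^{1/l}$, $\prod z_i=t$. Expanding in power series, we get a non-zero constant times
$$\sum_{k\geq0}\left(\frac1{4^k}\binom{2k}k\right)^lt^k,$$
which solves \eqref{eq: PF}. By irreducibility its analytic continuations span the $l$-dimensional space of solutions. They are all periods of $\omega_t$, and $\dim V_t=l$.
\end{proof}

\subsection{The proof of Theorem \ref{thm: fibers}}
The Wronskian of \eqref{eq: PF} has no zeros on $B$. By Lemma \ref{lem: periods}, the Gauss--Manin derivatives $\omega_t,\nabla_\theta\omega_t,\dots,\nabla_\theta^{l-1}\omega_t$ are therefore independent at every $t\in B$. In particular the Kodaira--Spencer class is not zero. Let $d_p$ be the dimension of the $p$-th step of the Hodge filtration of $V_t$. Griffiths transversality gives $d_p\geq l-p$ for $0\leq p\leq l$, while Hodge symmetry gives $d_p+d_{l-p}=l$. So $d_p=l-p$, and all the Hodge numbers of $V_t$ are 1.

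Together with Lemma \ref{lem: V}, this proves the third point and shows that $F_t$ is Calabi--Yau. The second point follows from Lemmas \ref{lem: strata} and \ref{lem: weights}. Finally, $F_t$ and $\overline F_t$ both have trivial canonical bundle, so $\overline F_t$ has canonical singularities. A resolution of log terminal singularities does not change the fundamental group \cite{T}, and $\overline F_t$ is simply connected by the Lefschetz theorem.\qed

\begin{corollary}\label{cor: fibrations}
For $n\geq1$, $l\geq2$ and $1\leq d\leq l-1$, the map
$$(f,v_{d+2},\dots,v_l):\Xnl\ra(\PP^1)^{\times(l-d)}$$
is a fibration whose general fiber is a Calabi--Yau manifold of dimension $d$. For $d=1$ it has a rational section. For $d=2$ the very general fiber is a K3 surface of Picard number $19$.
\end{corollary}
\begin{proof}
A general fiber is smooth, and its canonical bundle is trivial by Theorem \ref{thm: model}. By \eqref{eq: Y} it has a dense open subset with equation $\prod_{i\leq d+1}(1-v_i^2)=t$, where $t=\tau^n/\prod_{i\geq d+2}(1-v_i^2)$. So it is birational to the $d$-dimensional $F_t$. For $d=1$ the point $(v_1,v_2)=(1,\infty)$ is a rational point of the generic fiber. For $d=2$, $V'_t\cap H^2$ has dimension $22-3$. For very general $t$ there is no non-zero Hodge class in $V_t$, because the periods in Lemma \ref{lem: periods} are linearly independent functions.
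\end{proof}

\section{The moduli curve}\label{sec: moduli}

In this section $l\geq3$, and we show that $B$ is a moduli space. Put $\Lambda:=\Pic(\Xul)$ and fix an ample class $H\in\Lambda$. All schemes are of finite type over $\C$.

\begin{definition}\label{def: marking}
A marked family is a smooth projective morphism $\cW\ra S$ with connected fibers, together with a homomorphism $\Lambda\ra\Pic(\cW)/\Pic(S)$ which sends $H$ to a relatively ample class. A polarized family is defined in the same way, with $\Z H$ in place of $\Lambda$. Isomorphisms are required to respect these homomorphisms.
\end{definition}

The family $\cF\ra B$ is marked by restriction.

\begin{theorem}\label{thm: moduli}
Let $S$ be a connected scheme.
\begin{itemize}
\item[(i)] Let $\cW\ra S$ be a marked family, one of whose fibers is isomorphic to some marked $F_t$. Then there is a unique pair consisting of a morphism $p:S\ra B$ and an isomorphism of marked families $\cW\simeq p^*\cF$.
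\item[(ii)] Let $l\geq4$. Then $\cF$ is the Kuranishi family of each $F_t$. If one fiber of a polarized family $\cW\ra S$ is isomorphic to some $(F_t,H)$, then every closed fiber is isomorphic to some $(F_{t'},H)$.
\item[(iii)] Let $l\geq4$ and $t,t'\in B$. If $F_t$ and $F_{t'}$ are birational, then $t=t'$.
\end{itemize}
\end{theorem}

\subsection{Degenerations}\label{subsec: degenerations}
Let $o$ be a point of a smooth curve $\Gamma$, which we freely replace by \'etale neighbourhoods of $o$. Call a flat projective family over $\Gamma$ \emph{minimal} if its total space has terminal singularities and trivial canonical class near the fiber over $o$. A birational map over $\Gamma$ between minimal families is an isomorphism in codimension one near these fibers \cite[Corollary 3.54]{KM}. In particular, the two fibers have the same number of components.

Let $p:\Gamma\ra\PP^1$ send the generic point into $B$, and let $e$ be its ramification index at $o$ if it is not constant. Theorem \ref{thm: model} gives a minimal model of $p^*\cF$ in every case.
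\begin{itemize}
\item If $p(o)\in\C^*$, take $p^*\Xul$. Its fiber over $o$ is reduced and irreducible. The total space is smooth if $p(o)\neq1$. If $p(o)=1$, its only possible singularity is $z_1^2+\dots+z_l^2=w^e$, which is terminal since $l\geq3$.
\item If $p(o)=0$ or $\infty$, write $p=q^e$ with $q:\Gamma\ra\PP^1$ \'etale at $o$, and take $q^*X_{(e)}^{(l)}$. Its fiber over $o$ has $c_0(e)>1$, respectively $c_\infty(e)>1$, components.
\end{itemize}

\subsection{The universal family}

\begin{lemma}\label{lem: no automorphisms}
If $\beta:F_t\ra F_{t'}$ is a marked isomorphism, then $t=t'$ and $\beta$ is the identity.
\end{lemma}
\begin{proof}
Each $E_t$ lies in the fiber over $\infty$ of one of the maps $v_j:F_t\ra\PP^1$. This map has connected fibers, as in Corollary \ref{cor: fibrations}. Its fiber over $\infty$ is reducible, since it has components over $v_i=1$ and over $v_i=-1$ for $i\neq j$. A rational function with poles only along $E_t$ comes from $\PP^1$, and so it is constant. Thus $E_t$ is the only divisor in its linear system, and $\beta^*E_{t'}=E_t$.

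The divisors of the functions $1\pm v_i$ are combinations of the $E_t$ with coefficients independent of $t$. Hence $\beta^*(1\pm v_i)=\lambda_\pm(1\pm v_i)$ for some constants $\lambda_\pm$. Adding the two equations gives $\lambda_\pm=1$. So $\beta^*v_i=v_i$ for all $i$.
\end{proof}

Given a marked family $\cW\ra S$, or a polarized family if $l\geq4$, let $\mathcal I\ra S\times B$ be the scheme of isomorphisms, marked or polarized respectively, between fibers of $\cW$ and fibers of $\cF$. It is quasi-projective over $S\times B$, because the isomorphisms preserve an ample class.

\begin{proposition}\label{prop: isom}
The morphism $\mathcal I\ra S$ is finite and \'etale.
\end{proposition}
\begin{proof}
We have $T_{F_t}\simeq\Omega^{l-2}_{F_t}$. By Theorem \ref{thm: fibers}, $H^0(T_{F_t})=0$, and $h^1(T_{F_t})=1$ if $l\geq4$. If $l=3$, the first order marked deformations form the orthogonal complement of $\Lambda$ in $H^{1,1}(F_t)$, which is the line $V_t^{1,1}$. In all cases the deformation functor is pro-represented by a quotient of a power series ring in one variable. The Kodaira--Spencer class of $\cF$ is not zero, so this ring surjects onto $\widehat\cO_{B,t}$, and is therefore equal to it. Thus $\cF$ is the universal deformation of $F_t$. By the infinitesimal lifting criterion, $\mathcal I\ra S$ is \'etale.

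To prove properness, take a smooth pointed curve $(\Gamma,o)\ra S$ and a lift to $\mathcal I$ over $\Gamma\setminus\{o\}$. This gives $p:\Gamma\ra\PP^1$ and an isomorphism $\cW_\Gamma\simeq p^*\cF$ away from $o$. The canonical class of $\cW_\Gamma$ is trivial on the generic fiber, and the fiber over $o$ is smooth and connected. So $\cW_\Gamma$ is minimal. Counting components as in Subsection \ref{subsec: degenerations}, we get $p(o)\neq0,\infty$.

The map $\cW_\Gamma\dashrightarrow p^*\Xul$ is then an isomorphism in codimension one. Line bundles which correspond on the generic fiber correspond near the fibers over $o$, since these are reduced and irreducible. In particular the map respects a relatively ample class, so it is an isomorphism. Since the fiber of $\Xul$ over $1$ is singular, $p(o)\in B$, and the lift extends to $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: moduli} (i) and (ii)]
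The assertion on Kuranishi families was shown in the preceding proof. In both (i) and (ii), $\mathcal I$ is not empty, so $\mathcal I\ra S$ is surjective. In the marked case it is injective by Lemma \ref{lem: no automorphisms}, and hence an isomorphism.
\end{proof}

\subsection{Birational fibers}
We first exclude one-parameter families of birational maps. The equation \eqref{eq: PF} does not suffice for this, since up to a twist it is invariant under $t\mapsto1/t$. We tell $0$ from $\infty$ by counting components.

\begin{proposition}\label{prop: correspondences}
Let $l\geq4$ and let $\Gamma$ be a smooth connected projective curve. Let $p,p'\in\C(\Gamma)\setminus\{0,1\}$, with $p$ not constant. If $p^*\cF$ and $p'^*\cF$ are birational over $\Gamma$, then $p=p'$.
\end{proposition}
\begin{proof}
By Subsection \ref{subsec: degenerations}, $p(o)\in\{0,\infty\}$ if and only if $p'(o)\in\{0,\infty\}$. Fix such a point $o$, and let $e,e'$ be the ramification indices. After a base change of order $2k$ at $o$ we find
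$$c_{p(o)}(2ke)=c_{p'(o)}(2ke')\qquad\text{for all }k\geq1.$$
For $m\geq1$, the numbers $c_0(m)$ and $c_\infty(2m)$ are polynomials in $m$ of degree $l-1$, with leading coefficients $2^l/(l-1)!$ and $2/(l-1)!$. So $e=e'$ if $p(o)=p'(o)$.

Suppose that $p(o)=0$ and $p'(o)=\infty$. The leading coefficients give $e'=4e$. Hence the polynomials $c_0(m)$ and $c_\infty(4m)$ are equal. At $m=1$ this reads $2l=\binom{l+1}2$, which is false for $l\geq4$. The opposite case is symmetric. Therefore $p$ and $p'$ have the same divisor, and $p'=\lambda p$ with $\lambda\in\C^*$.

The span of the periods of a holomorphic top form is unchanged by pull-back to a smooth birational model. Resolve the birational map over a small general disc in $\Gamma$, with coordinate $t=p$. By Lemma \ref{lem: periods}, every quotient of two solutions of \eqref{eq: PF} at $t$ is then a quotient of two solutions evaluated at $\lambda t$. If $\lambda\neq1$, all these quotients are single-valued around $t=1$. The local monodromy at $1$ is then scalar and the monodromy group is abelian, which contradicts irreducibility.
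\end{proof}

Next we show that every birational map between fibers moves in a family. The comparison of the minimal model program of a family with that of a fiber follows de Fernex and Hacon \cite[Theorem 4.1]{dFH}.

\begin{lemma}\label{lem: deform}
Let $l\geq4$ and let $F_t$ be birational to $F_{t'}$. Then there is a flat projective family $\cW\ra B$, birational to $\cF$ over $B$, whose fiber over $t$ is isomorphic to $F_{t'}$.
\end{lemma}
\begin{proof}
The birational map is an isomorphism in codimension one. By Theorem \ref{thm: fibers}, $\Pic(F_t)\otimes\Q$ is spanned by the $E_t$. So there is a $\Q$-divisor $L$ on $\cF$ whose restriction to $F_t$ is $\Q$-linearly equivalent to the strict transform of an ample divisor of $F_{t'}$. For $a\in[0,1]$ put $L_a=(1-a)H+aL$. Then $L_a|_{F_t}$ is big, and for rational $a$ its stable base locus has codimension at least two.

Suppose that $a$ is rational and that $L_a$ is big on the generic fiber $F_\eta$. Since $B$ is affine and $F_t$ is a principal divisor, there is an effective $\Theta\sim_\Q\varepsilon L_a$ not containing $F_t$. Take $\varepsilon>0$ so small that $(\cF,F_t+\Theta)$ is plt and $(F_t,\Theta|_{F_t})$ is terminal. By \cite[Corollary 1.4.2]{BCHM}, a $(K_\cF+\Theta)$-minimal model program with scaling over $B$ terminates, as $\Theta$ is big over $B$. Since $K_\cF\sim0$, it ends with a family $\cW\ra B$ on which the transform of $\Theta$, still denoted by $\Theta$, is relatively nef and hence relatively semiample.

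We claim that at each stage the fiber $W$ over $t$ is normal and isomorphic to $F_t$ in codimension one, that $\Theta|_W$ is the strict transform of $\Theta|_{F_t}$, and that $(W,\Theta|_W)$ is terminal. Assume this before a step. The curves of $W$ which are contracted are $\Theta$-negative, so they cover a subset of codimension at least two in $W$. All fibers are irreducible, so a contracted divisor would dominate $B$ and meet $W$ in a divisor. Hence the step is a flip, and it is an isomorphism at the codimension one points of $W$. The new fiber $W^+$ is normal, because the pair remains plt \cite[Proposition 5.51]{KM}. By the negativity lemma and adjunction, discrepancies do not decrease from $(W,\Theta|_W)$ to $(W^+,\Theta|_{W^+})$. A prime divisor on $W^+$ has discrepancy at most $0$, so it is not exceptional over the terminal pair $(W,\Theta|_W)$. This proves the claim.

On the final model $\Theta$ is nef on the fibers, with constant self-intersection. So
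$$\vol(L_a|_{F_\eta})=\vol(L_a|_{F_t})$$
for every rational $a$ at which the left hand side is positive. The right hand side is bounded below by a positive constant on $[0,1]$. The left hand side is continuous, and positive at $a=0$. Hence it is positive at $a=1$, and we may carry out the construction with $a=1$. Then $\Theta|_W$ is semiample and is the transform of an ample $\Q$-divisor of $F_{t'}$. So $W\dashrightarrow F_{t'}$ is a small birational morphism onto a smooth variety, that is, an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: moduli} (iii)]
The family of Lemma \ref{lem: deform} is smooth near $t$. Since $H^2(F_{t'},\cO)=0$, the polarization $H|_{F_{t'}}$ extends to it over an \'etale neighbourhood $S$ of $t$. By Proposition \ref{prop: isom}, the component of $\mathcal I$ through the given isomorphism with $F_{t'}$ is a curve, \'etale over $S$. It has two maps $p,p'$ to $B$, the first through $S$, which take the values $t,t'$ at that point. The families $p^*\cF$ and $p'^*\cF$ are birational over this curve. By Proposition \ref{prop: correspondences}, $p=p'$, so $t=t'$.
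\end{proof}

\section{The cohomology and the rigidity of $\Xnl$}\label{sec: rigidity}

We return to the total space. The first point below extends the extremality of the surfaces in \cite{F,G}. For $n=3^c$ its vanishing statement is proved, for other smooth models, in \cite{S}.

\begin{theorem}\label{thm: rigidity}
Let $n\geq1$, $l\geq2$ and $X=\Xnl$.
\begin{itemize}
\item $H^*(X,\C)$ is spanned by algebraic classes and by $H^{l,0}\oplus H^{0,l}$. One has $h^{l,0}=h^{0,l}=g$, and $h^{p,q}=0$ for all other $p\neq q$.
\item $\rho(X)=h^{1,1}(X)=c_0(n)+c_\infty(n)+2l^2(l-2)$.
\item If $l\geq3$, then $X$ is simply connected and $H^1(X,T_X)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
A boundary stratum of $Y$ is the quotient of some $\{\text{point}\}\times(C^\circ)^{\times m}$, $m<l$, by its stabilizer in $G$. Since $\alpha^2$ fixes $C\setminus C^\circ$ pointwise, it is a finite quotient of $(C^\circ/\alpha^2)^{\times m}$. The curve $C/\alpha^2$ is $C_{(1)}$ or $C_{(2)}$, so it is rational. Hence the boundary strata of $Y$, and so those of $X$, satisfy (W), and Lemma \ref{lem: weights} applies to $(X,D)$.

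By the K\"unneth formula, the image of $H^*(X,\C)$ in $H^*(Y^\circ,\C)$ is
$$\Big(\big(H^0(C,\C)\oplus H^1(C,\C)\big)^{\otimes l}\Big)^G=\C\oplus\bigoplus_{\chi\neq1}H^1(C,\C)_\chi^{\otimes l},$$
where $\chi$ runs over the characters of $\langle\alpha\rangle$. The eigenvalues of $\alpha$ are $\zeta_n^k$ on $H^{1,0}(C)$ and $\zeta_n^{-k}$ on $H^{0,1}(C)$, for $1\leq k\leq g$. They are distinct, as $2g<n$. This proves the first point. By the residue sequence, the relations in $H^2(X)$ among the components of $D$ form the space $H^1(Y^\circ)=H^1(Q)^{\oplus l}$, of dimension $2l$. There are $c_0(n)+c_\infty(n)+2l(l-1)^2$ components, which gives the second point.

Let $l\geq3$. Every fiber of $f$ has a component of multiplicity one, so the sequence $\pi_1(F_t)\ra\pi_1(X)\ra\pi_1(\PP^1)$ is exact \cite[Lemma 1.5]{N}. Thus $X$ is simply connected. For the rigidity we use the exact sequence
$$0\ra T_X(-\log D)\ra T_X\ra\bigoplus_{E\subset D}N_{E/X}\ra0.$$
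By \eqref{eq: log}, $T_X(-\log D)=\bigoplus_iv_i^*\cO_{\PP^1}(-1)$. The singularities of $Y$ are rational, and $H^0(C,v^*\cO(-1))=0$. Since $G$ surjects onto each factor $\langle\alpha\rangle$, the K\"unneth formula gives
\begin{align*}
H^1(X,v_i^*\cO(-1))&=H^1(C^{\times l},v_i^*\cO(-1))^G\\
&=H^1(C,v^*\cO(-1))^{\alpha}=H^1(\PP^1,\cO(-1))=0.
\end{align*}

By adjunction and Serre duality, $H^1(E,N_{E/X})$ is dual to $H^{l-2}(E,f^*\cO(g-1))$. As $l-2>0$, it suffices to show that $H^q(E,f^*\cO(k))=0$ for $q>0$ and $k\geq-1$. For $k=0$ this is Lemma \ref{lem: weights}, which also settles the vertical components. If $E$ is horizontal, a general fiber of $f|_E$ is one of the varieties $E_t$ of Theorem \ref{thm: fibers}. The sequences
$$0\ra f^*\cO(k-1)|_E\ra f^*\cO(k)|_E\ra\cO_{E_t}\ra0$$
give the vanishing for $k>0$ by induction. They give it for $k=-1$ because $E_t$ is connected.
\end{proof}

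\begin{proof}[Proof of the Main Theorem]
The formula for $K_X$ is in Theorem \ref{thm: model}. Since $f$ has connected fibers, $H^0(X,mK_X)=H^0(\PP^1,\cO(m(g-1)))$. For $n\geq5$ we have $g\geq2$, so $K_X$ is base point free and the assertions in the first point follow. For $n=3,4$ we have $g=1$, and $X$ is Calabi--Yau by Theorem \ref{thm: rigidity}. For $n=2$, $\alpha$ is the map $z\mapsto-z$ on $C\simeq\PP^1$, so $Y$ is toric and hence rational. The second point is Corollary \ref{cor: fibrations}, the third follows from Theorems \ref{thm: model} and \ref{thm: moduli}, and the fourth from Theorem \ref{thm: rigidity}.
\end{proof}

\section{Kodaira dimensions for arbitrary curves}\label{sec: other}

In this section $C$ is any smooth projective curve of genus at least 2, and $A$ is any abelian group of automorphisms of $C$. For $l\geq2$ let $Y^{(l)}$ be the quotient of $C^{\times l}$ by the kernel of the product map $A^l\ra A$. Let $p_1,\dots,p_r$ be the branch points of $C\ra C_0:=C/A$, and let $a_1,\dots,a_r\in A\setminus\{1\}$ be the local monodromies; their product is $1$.

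\begin{definition}
The pair $(C,A)$ is special if $C_0\simeq\PP^1$ and either $r=3$, or $r=4$ and the local monodromies are, in some order, $a,a^{-1},b,b^{-1}$.
\end{definition}

\begin{theorem}\label{thm: other curves}
For every $l\geq2$,
$$k(Y^{(l)})=\begin{cases}1&\text{if $(C,A)$ is special and $C$ is hyperelliptic,}\\
2&\text{if $(C,A)$ is special and $C$ is not hyperelliptic,}\\
l&\text{if $(C,A)$ is not special.}\end{cases}$$
\end{theorem}

Schreieder's varieties with $n\geq5$ belong to the first case.

\subsection{The non-special pairs}
The variety $Y^{(l)}$ is an $A$-cover of $C_0^{\times l}$. Its monodromy is $a_k$ around each component of the divisor $\Delta_k$ on which some coordinate equals $p_k$. Let $\pi:\widetilde Y\ra C_0^{\times l}$ be the map from a resolution of $Y^{(l)}$ on which the reduced preimage $D$ of $\bigcup\Delta_k$ has normal crossings. For a component $E$ of $D$, let $x_k$ be its multiplicity in $\pi^*\Delta_k$. The image of a small loop around $E$ has trivial monodromy, so
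\begin{equation}\label{eq: relation}
a_1^{x_1}\cdots a_r^{x_r}=1.
\end{equation}
Suppose that rational numbers $w_k$ satisfy $\sum w_kx_k\geq1$ for every non-zero solution $x\in\Z_{\geq0}^r$ of \eqref{eq: relation}. Then $D\leq\pi^*\sum w_k\Delta_k$. Since logarithmic forms pull back to logarithmic forms,
$$K_{\widetilde Y}\geq\pi^*\Big(K_{C_0^{\times l}}+\sum(1-w_k)\Delta_k\Big).$$
So $Y^{(l)}$ is of general type as soon as $2g(C_0)-2+\sum(1-w_k)>0$.

As $a_k\neq1$, we may always take all $w_k=1/2$. Since $g(C)\geq2$, this settles every case except $C_0\simeq\PP^1$ with $r=3,4$. Let $r=4$ and let the pair be non-special, so that $a_ja_k\neq1$ for $j\neq k$. Some $a_k$, say $a_1$, has order at least 3, since otherwise $g(C)=1$. Then every solution of \eqref{eq: relation} with $x_1>0$ has $\sum x_k\geq3$. The weights $(\frac13,\frac12,\frac12,\frac12)$ are therefore allowed, and they give general type.

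\subsection{The special pairs}
Choose functions $\phi_1,\phi_2$ of degree one on $C_0$. Their divisors are $p_1-p_3$ and $p_2-p_3$ if $r=3$, and $p_1-p_2$ and $p_3-p_4$ if $r=4$ and $a_1a_2=1$. They embed $C_0^\circ:=C_0\setminus\{p_1,\dots,p_r\}$ in $T_0:=(\C^*)^2$ as a curve
$$h:=b_0+b_1z_1+b_2z_2+b_3z_1z_2=0.$$
The Newton polygon $\Pi$ of $h$ is the unit triangle if $r=3$ and the unit square if $r=4$. The monodromy $H_1(C_0^\circ,\Z)\ra A$ factors through $H_1(T_0,\Z)$. So there is an isogeny of tori $T\ra T_0$ with kernel $A$, such that the preimage $C^\circ\subset T$ of $C_0^\circ$ is the unramified part of $C$. The product in $T$ induces a dominant rational map $\psi:Y^{(l)}\dashrightarrow T$, and identifies an open subset of $Y^{(l)}$ with $(C_0^\circ)^{\times l}\times_{T_0}T$.

\emph{The lower bound.} Let $M\supset\Z^2$ be the character lattice of $T$. The curve $C^\circ$ is smooth and its edge polynomials are binomials, so it is non-degenerate for $\Pi$. By \cite{Kh}, a basis of $H^0(C,K_C)$ is given by the forms $z^m\eta$, where $m\in M$ is interior to $\Pi$ and $\eta$ is the $A$-invariant residue of $dz_1\wedge dz_2/(z_1z_2h)$. Let $d\in\{1,2\}$ be the dimension of the convex hull of these points $m$. If $d=1$ the canonical image of $C$ is rational. If $d=2$ the convex hull contains a unimodular triangle, so the canonical map is birational. Thus $d=1$ exactly when $C$ is hyperelliptic.

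The exterior product of $l$ copies of $z^m\eta$, one on each factor of $C^{\times l}$, is invariant under the kernel of $A^l\ra A$. So it defines a canonical form on any resolution of $Y^{(l)}$. The quotients of these forms are the functions $\psi^*z^{m-m'}$. Hence $k(Y^{(l)})\geq d$.

\emph{The bound $k\leq2$.} Let $l\geq3$. A general fiber of $\psi$, on the open set above, is a smooth open subset of
$$\Big\{\prod_i\phi_1(q_i)=z_1,\quad\prod_i\phi_2(q_i)=z_2\Big\}\subset C_0^{\times l}=(\PP^1)^{\times l}.$$
This is the intersection of two distinct irreducible hypersurfaces of multidegree $(1,\dots,1)$, so its dualizing sheaf is trivial. The normalization of each of its generically reduced components has an effective anticanonical divisor, given by the conductor, and so has Kodaira dimension at most 0. Let $\mathcal K\subset\C(Y^{(l)})$ be the field of quotients of pluricanonical forms of equal degree on a resolution. Its elements are constant on the components of a general fiber of $\psi$, so they are algebraic over $\C(T)$. Thus $k(Y^{(l)})\leq2$, which is also clear for $l=2$. This completes the case $d=2$.

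\emph{The case $d=1$.} Choose affine lattice coordinates on $M$ in which the interior points lie on the horizontal axis and include $(0,0)$ and $(1,0)$. Suppose that a vertex of $\Pi$ had height at least 2 in absolute value. By Pick's formula, the triangle which it spans with these two points would contain a further lattice point. That point would be interior to $\Pi$ and off the axis, which is impossible. So $\Pi$ lies between the heights $-1$ and $1$.

First let $l=2$. Over $\C(T)$, the field $\C(Y^{(2)})$ is generated by $\xi=\phi_1(q_1)$, which satisfies
$$(b_0+b_1\xi)(b_0\xi+b_1z_1)=z_2(b_2+b_3\xi)(b_2\xi+b_3z_1).$$
The discriminant of this quadratic equation is
$$\delta=(b_0^2+b_1^2z_1-b_2^2z_2-b_3^2z_1z_2)^2-4z_1(b_0b_1-b_2b_3z_2)^2,$$
and its Newton polygon is contained in $2\Pi$. So, in suitable coordinates on $T$ and up to the square of a monomial, $\delta$ is a polynomial of degree at most 4 in one of the two variables. Hence $Y^{(2)}$, whose function field is $\C(T)(\sqrt\delta)$, is covered by curves of genus at most 1. Therefore $k(Y^{(2)})=1$.

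Finally let $l\geq3$, and suppose that $k(Y^{(l)})=2$. Then $\mathcal K$ and $\C(T)$ have the same algebraic closure in $\C(Y^{(l)})$. A general fiber of the projection $Y^{(l)}\ra C_0^{\times(l-2)}$ is a copy of $Y^{(2)}$, and it dominates $T$. So two elements of $\mathcal K$ remain algebraically independent on it. Pluricanonical forms restrict to pluricanonical forms on a general fiber, so this contradicts $k(Y^{(2)})=1$. Theorem \ref{thm: other curves} is proved.\qed

\end{document}
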